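\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\renewcommand{\P}{\mathcal P}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fm}{\mathtt{Fm}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\slnot}{\mathord{\sim}}
\newcommand{\ilor}{\mathbin{{\vee}\mkern-8mu{\vee}}}
\newcommand{\Prime}{\mathrm{Pr}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Same}{\mathrm{Same}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\Sep}{\mathsf{Sep}}

\begin{document}

\title{Expressive Completeness of Circuits over Sets of Integers}
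\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Circuits over sets of integers, introduced by Travers following McKenzie and
Wagner, build subsets of $\Z$ from singletons by Boolean operations and by
pointwise addition and multiplication. Having no individual variables, they
look much weaker than first-order arithmetic, and it has been open which sets
they define and whether their membership problem is decidable. We prove that
they define exactly the arithmetical sets. More generally, when arbitrary sets
are allowed as inputs, they define exactly the first-order definable operations
on $\P\Z$. The translation is effective, and so the membership problem is
many-one equivalent to true arithmetic. The proof starts from the treatment of
team semantics in power algebras by Engstr\"om and Lorimer-Olsson. We read an
integer as the team of its prime factors, which turns pointwise multiplication
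into the splitting disjunction of team logic.
\end{abstract}

\maketitle

\section{Introduction}

Expressions that denote sets of numbers entered complexity theory with the work
of Stockmeyer and Meyer \cite{SM73}. McKenzie and Wagner \cite{MW07} extended
them to circuits over sets of natural numbers, with gates for union,
intersection, complement, addition and multiplication, and Travers \cite{Tra06}
introduced the corresponding circuits over sets of integers. The basic decision
problem is the \emph{membership problem}: given a circuit and a number, does
the number belong to the set that the circuit computes?

Travers determined the complexity of this problem over $\Z$ for many restricted
choices of gates. For example, it is NEXPTIME-complete for union, addition and
multiplication. Two further cases were later shown to be equivalent to
polynomial identity testing \cite{BBD17}. The unrestricted problem over $\Z$
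was left open. To our knowledge, the published lower bounds for it are all
complexity-theoretic, and no circuit over $\Z$ was known to compute an
undecidable set. In this paper we determine the degree of the problem, by
determining exactly what the circuits can express.

\subsection{Lifting arithmetic to sets}

The ring operations of $\Z$ lift to the powerset $\P\Z$ by
\[
A+B=\{a+b\mid a\in A,\ b\in B\},\qquad
A\times B=\{ab\mid a\in A,\ b\in B\}.
\]
Together with the Boolean operations and the singletons they make $\P\Z$ into
an algebra, the \emph{power algebra} or \emph{complex algebra} of $\Z$. A
circuit is a closed term of this algebra in which repeated subterms may be
shared. For a standard example, let $M$ be the complement of
$\{-1\}\cup\{0\}\cup\{1\}$. Then $M\times M$ is the set of composite integers,
and $M\cap\lnot(M\times M)$ consists of the primes and their negatives.

\subsection{Circuits and quantifiers}

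Each gate can be described by a first-order formula, so every circuit computes
an arithmetical set. The formulas that arise are, however, of a very special
kind. The statement $n\in A+B$ says that $n$ can be split into two parts, each
of which passes a test \emph{on its own}. Neither test has access to the other
part, or to $n$. Thus $\Z\times\Z$ is not the set of squares, and there is no
evident way to use a quantified number twice. It is not even evident that a
circuit can tell positive integers from negative ones.

We show that this restriction costs nothing. The following statements are
Theorem~\ref{thm:sets}, Theorem~\ref{thm:main} and
Corollary~\ref{cor:membership}.
\begin{enumerate}
\item A set of integers is computed by a circuit iff it is arithmetical.
\item An operation $(\P\Z)^m\to\P\Z$ is a term operation of the power algebra
iff it is first-order definable in the ring $\Z$ with $m$ unary predicates.
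\item The membership problem for circuits over $\Z$ is many-one equivalent to
the first-order theory of $(\N,+,\cdot)$.
\end{enumerate}
In particular there is a circuit that computes the set of squares, and a
circuit that computes the halting set.

\subsection{Integers as teams}

In team semantics \cite{Hod97,Vaa07} formulas are evaluated on sets of
assignments, called teams. A team satisfies a \emph{splitting disjunction} if
it is the union of two teams that satisfy the respective disjuncts. Engstr\"om
and Lorimer-Olsson \cite{ELO23} place propositional team logics inside the
power algebra of a Boolean algebra. They distinguish \emph{external}
connectives, which are set-theoretic, from \emph{internal} connectives, which
are pointwise, and the splitting disjunction becomes the internal join. They
recover ordinary team semantics by sending each point to a valuation and
showing that the induced map on teams respects the connectives
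\cite[Section~6.3]{ELO23}.

We apply this idea to the power algebra of $\Z$. Our points are primes. We send
each of them to a configuration of a counter machine, and each non-zero integer
to the team of configurations of its prime factors. Products become unions, so
on downward-closed team properties the gate $\times$ acts as the splitting
disjunction. This matters because a splitting disjunction quantifies over all
two-colourings of a team, however large the team is. One such disjunction,
under an external negation, says that the team contains a complete run of the
machine.

This gives control over finitely many $\ell$-adic valuations of a number, which
is still far from control over the number itself. Two further steps close the
gap. First, we describe the complement of a sequence tending $\ell$-adically to
zero as a finite union of sumsets, and so define such sequences exactly.
Second, we write arbitrary integers as differences of terms of sequences that
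tend to zero at different primes.

\subsection{Related constructions}

Complex algebras go back to J\'onsson and Tarski \cite{JT51}, and their terms
are the formulas of a modal logic. Read in this way, statement (2) is an
expressive completeness theorem of the kind that Kamp \cite{Kam68} proved for
the temporal connectives \emph{since} and \emph{until}. Tarski and Givant
\cite{TG87} eliminate variables from arithmetic by means of pairing functions,
but their terms denote binary relations. The last step of our proof is a
routine coding of tuples in the same spirit. The work lies in simulating
relations by sets and sums.

Je\.z and Okhotin \cite{JO12} show that the sets given by unique solutions of
systems of equations over $\P\Z$, with union, addition and ultimately periodic
constants, are exactly the hyperarithmetical sets. Those are implicit
definitions, in which the unknowns supply recursion. A circuit is an explicit
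definition and has no unknowns. Undecidability is also known for circuits with
existentially quantified numerical inputs \cite{GRTW10}, and for a problem about
the cardinality of the computed set \cite{Dos18}.

Two of our ingredients have precedents elsewhere. Kontinen \cite{Kon13} showed
that a splitting disjunction of two dependence atoms, each of which tests only
pairs, expresses an NL-complete property of teams. Lemma~\ref{lem:run} is an
instance of the same phenomenon. Writing prescribed integers as sums or
differences of rapidly growing ones is a familiar device in additive number
theory, see for example \cite{Nat03}.

\subsubsection{Related results over the natural numbers}

The circuits for primes and for prime powers that we use are adapted from
\cite{MW07}. Definability in the power algebra of $\N$ has been studied by
Pratt-Hartmann and D\"untsch \cite{PD09,DP09}, and Sacher \cite{Sac25} has
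added a gate for division. For the five gates considered here, the analogues of
(1)--(3) over $\N$ are all false. Every circuit over $\N$ computes a decidable
set, the membership problem is decidable relative to the halting problem
\cite{GHR10}, and an operation as simple as downward closure in the usual order
is not definable \cite{PD09}. We return to this contrast in
Section~\ref{sub:naturals}.

\subsection{Structure of this paper}

Section~\ref{sec:logic} fixes the language and states the main theorem.
Section~\ref{sec:connectives} collects some definable connectives and sets, and
shows how a product can reveal a relation between its factors. In
Section~\ref{sec:teams} we interpret team semantics in $\P\Z$ and represent the
recursively enumerable relations. Section~\ref{sec:sets} proves that all
arithmetical sets are definable, and Section~\ref{sec:complete} extends this to
operations and draws the consequences. We end with some open questions.

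\section{The logic of integer properties}\label{sec:logic}

Following the terminology of \cite{ELO23}, we call the operators $\lnot$,
$\cup$, $\cap$ on $\P\Z$ \emph{external}, where $\lnot A=\Z\setminus A$, and
the operators $+$, $\times$ \emph{internal}. The symbol $\times$ never denotes a
Cartesian product in this paper, and $0\in\N$.

\begin{defin}
The algebra $\Fm$ of \emph{formulas} is generated by the grammar
\[
\phi::=\{c\}\mid P_i\mid\lnot\phi\mid\phi\cup\phi\mid\phi\cap\phi
\mid\phi+\phi\mid\phi\times\phi,
\]
where $c\in\Z$. A formula $\phi$ with variables among $P_1,\dots,P_m$
\emph{defines} the operation $(A_1,\dots,A_m)\mapsto H(\phi)$, where
$H:\Fm\to\P\Z$ is any homomorphism with $H(P_i)=A_i$ for $i\le m$. In
particular a \emph{closed} formula, one without variables, defines a set.
Operations and sets obtained in this way are \emph{definable}.
\end{defin}

A circuit can be effectively unfolded into a closed formula. Hence the sets
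computed by circuits are the definable sets, and we need not distinguish
circuits from closed formulas.

\begin{defin}
An operation $F:(\P\Z)^m\to\P\Z$ is \emph{arithmetical} if there is a
first-order formula $\theta(x)$, in the language of rings with unary predicates
$P_1,\dots,P_m$, such that for all $A_1,\dots,A_m\subseteq\Z$,
\[
F(A_1,\dots,A_m)=\{n\in\Z\mid(\Z,A_1,\dots,A_m)\vDash\theta(n)\}.
\]
A set or relation is \emph{arithmetical} if it is first-order definable in the
ring $\Z$.
\end{defin}

By Lagrange's four-square theorem $\N$ is first-order definable in $\Z$, so this
is the usual notion. In particular, recursively enumerable relations are
arithmetical, and every arithmetical relation on $\N$ is obtained from a
decidable one by a prefix of quantifiers over $\N$.

\begin{prop}\label{prop:easy}
Every definable operation is arithmetical, and a first-order definition of it
can be computed from a defining formula.
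\end{prop}

\begin{proof}
Translate $\{c\}$ as $x=c$, the variable $P_i$ as $P_i(x)$, and the external
connectives as the Boolean ones. If $\theta$ and $\eta$ translate $\phi$ and
$\psi$, translate $\phi+\psi$ as
$\exists y\exists z\,(x=y+z\land\theta(y)\land\eta(z))$, and likewise for
$\phi\times\psi$.
\end{proof}

Our main result is the converse.

\begin{thm}[Expressive completeness]\label{thm:main}
An operation $(\P\Z)^m\to\P\Z$, where $m\ge0$, is definable iff it is
arithmetical. A defining formula can be computed from a first-order definition,
and it can be chosen so that no variable occurs in the scope of $\times$.
\end{thm}

All constructions below are effective: whenever we assert that something is
definable, the proof computes a formula from the numbers, machines and
first-order definitions in the hypotheses. Besides the Chinese remainder
theorem we use two facts from number theory, see
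\cite[Chapters~II and~VI]{Ser73}.
\begin{itemize}
\item[(D)] If $d$ is coprime to $m\ge1$, then infinitely many primes are
congruent to $d$ modulo $m$ (Dirichlet's theorem).
\item[(G)] If $\ell$ is an odd prime, $g\equiv1+\ell\pmod{\ell^2}$ and $m\ge1$,
then $g$ generates the multiplicative group of those residues modulo $\ell^m$
that are congruent to $1$ modulo $\ell$.
\end{itemize}

\section{Definable connectives}\label{sec:connectives}

The set $\Z=\{0\}\cup\lnot\{0\}$ and all finite sets are definable. We use the
abbreviations
\[
A\setminus B=A\cap\lnot B,\qquad A-B=A+(\{-1\}\times B),\qquad
[d]_m=\{d\}+(\{m\}\times\Z).
\]
Thus $A-B$ is the set of differences, and $[d]_m$ is the residue class of $d$
modulo $m$.

\subsection{Upward closure and strict negation}

The next two connectives are modelled on those of \cite[Section~4]{ELO23}, with
divisibility in place of the Boolean order.

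\begin{defin}
The \emph{upward closure} and the \emph{strict negation} of $A\subseteq\Z$ are
\[
\up A=A\times\Z\quad\text{and}\quad\slnot A=\lnot\up(A\cup\{0\}).
\]
\end{defin}

So $\slnot A$ is the set of non-zero integers that have no divisor in $A$.

\begin{prop}\label{prop:powers}
The set $\Prime=\{\pm p\mid p\text{ prime}\}$ is definable, and so is
$\Pow_\ell=\{\ell^a\mid a\in\N\}$ for every prime $\ell\ge5$.
\end{prop}

\begin{proof}
We have $\Prime=M\setminus(M\times M)$ for $M=\lnot\{-1,0,1\}$. The set
$\slnot(\Prime\setminus\{\ell,-\ell\})$ consists of the numbers $\pm\ell^a$.
Modulo $\ell-1$ we have $\ell^a\equiv1$ and $-\ell^a\equiv-1\not\equiv1$, so
its intersection with $[1]_{\ell-1}$ is $\Pow_\ell$.
\end{proof}

\subsection{Tags and levels}

For a prime $\ell$ and an integer $x\neq0$ write
$x=\ell^{v_\ell(x)}u_\ell(x)$, where $\ell\nmid u_\ell(x)$. We put
$v_\ell(0)=\infty$.

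\begin{defin}
Let $\ell\ge7$ be a prime and $d$ an integer not divisible by $\ell$. The
definable set of integers with \emph{tag} $d$ at $\ell$ is
\[
C_\ell(d)=\{1\}+\bigl(\{\ell^2\}\times\Pow_\ell\times[d]_{\ell^2}\bigr).
\]
The \emph{level} of $n\in C_\ell(d)$ is the natural number
$\lambda_\ell(n)=v_\ell(n-1)-2$.
\end{defin}

For every $a\in\N$ we then have
\begin{equation}\label{eq:tag}
n\in C_\ell(d)\text{ and }\lambda_\ell(n)=a
\quad\text{iff}\quad
n\equiv1+d\ell^{a+2}\pmod{\ell^{a+4}}.
\end{equation}
Although the two factors of a product are tested separately, the tag of the
product tells us how their levels are related.

\begin{lemma}\label{lem:compare}
Let $d$ and $e$ be distinct positive integers with $d+e<\ell$. Let
$x\in C_\ell(d)$ and $y\in C_\ell(e)$ have levels $a$ and $b$.
\begin{enumerate}
\item $xy\in C_\ell(d+e)$ iff $b=a$, and in that case $xy$ has level $a$.
\item $xy\in C_\ell(d+\ell e)$ iff $b=a+1$.
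\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=1+\ell^{a+2}u$ and $y=1+\ell^{b+2}w$, where $u\equiv d$ and
$w\equiv e$ modulo $\ell^2$, and let $c=\min(a,b)$. Then $xy=1+\ell^{c+2}z$,
where
\[
z=\ell^{a-c}u+\ell^{b-c}w+\ell^{a+b-c+2}uw
\equiv\ell^{a-c}d+\ell^{b-c}e\pmod{\ell^2}.
\]
The residue of $z$ is therefore as follows.
\[
\begin{array}{cccccc}
\toprule
b-a&\le-2&-1&0&1&\ge2\\
\midrule
z\bmod\ell^2&e&e+\ell d&d+e&d+\ell e&d\\
\bottomrule
\end{array}
\]
These five numbers lie between $0$ and $\ell^2$. Their digits in base $\ell$
show that they are distinct and that none is divisible by $\ell$. Hence
$u_\ell(xy-1)=z$ and $xy$ has level $c$, and both statements follow.
\end{proof}

When distinct primes $\ell_1,\dots,\ell_k\ge7$ have been fixed and
$1\le j\le k$, we write
\[
C^j(d)=\bigcap_{i\le j}C_{\ell_i}(d)\quad\text{and}\quad
\lambda^j(n)=(\lambda_{\ell_1}(n),\dots,\lambda_{\ell_j}(n)).
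\]
By \eqref{eq:tag} and the Chinese remainder theorem, $\lambda^j$ maps $C^j(d)$
onto $\N^j$.

\section{Interpreting team semantics}\label{sec:teams}

In this section we show that every recursively enumerable relation is the set
of levels of a definable set. We first express halting as a team property, and
then pull that property back to $\Z$.

\subsection{Teams of configurations}

A \emph{machine} has $k$ counters and a finite set $Q$ of positive integers as
its states. Among them are the \emph{initial} state $1$ and the \emph{halting}
state $3$. Each state $q\ne3$ carries exactly one instruction, of one of two
forms:
\begin{itemize}
\item $\mathtt{inc}(i,q')$: add one to counter $i$ and go to $q'$;
\item $\mathtt{dec}(i,q',q'')$: if counter $i$ is zero go to $q'$, and
otherwise subtract one from it and go to $q''$.
\end{itemize}
A \emph{configuration} is a pair $(q,\bar a)$ with $q\in Q$ and
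$\bar a\in\N^k$, and it is called initial or halting if its state is. We write
$s\to s'$ if one step leads from $s$ to $s'$. A \emph{run} is a sequence
$s_0\to\dots\to s_N$ in which $s_0$ is initial and $s_N$ is halting. The
machine \emph{accepts} $\bar a$ if some run starts with $(1,\bar a)$.

\begin{defin}
A machine is \emph{tidy} if no instruction leads to the state $1$, and the
instruction at each state leads only to states of the opposite parity.
\end{defin}

\begin{lemma}\label{lem:tidy}
For every recursively enumerable $D\subseteq\N^r$ there is a tidy machine with
$k\ge r$ counters that accepts $(a_1,\dots,a_k)$ iff $(a_1,\dots,a_r)\in D$.
\end{lemma}

\begin{proof}
Counter machines compute all partial recursive functions \cite{Min67}. So some
machine halts on the input $(a_1,\dots,a_r,0,\dots,0)$ iff
$(a_1,\dots,a_r)\in D$. Let it begin by emptying all counters after the first
$r$. Add a further counter that is never tested, and call an increment of this
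counter an idle step. Add a new initial state with an idle step to the old one.
Then redirect every transition through a new intermediate state that makes an
idle step to the original target. Number the intermediate states by even
numbers and the others by odd numbers, using $1$ and $3$ for the initial and
the halting state.
\end{proof}

For the rest of this section we fix a tidy machine.

\begin{defin}
A \emph{team} is a finite set of configurations, and a \emph{team property} is
a set of teams. A team property is \emph{downward-closed} if it contains all
subsets of its members. The \emph{splitting disjunction} of two team properties
is
\[
\mathcal A\ilor\mathcal B=\{Y\cup Z\mid Y\in\mathcal A,\ Z\in\mathcal B\}.
\]
Let $\No(q)$ consist of the teams with no configuration in state $q$. Let
$\Ind$ consist of the teams that contain no $s,s'$ with $s\to s'$. Finally, let
\[
\Sep=(\Ind\cap\No(3))\ilor(\Ind\cap\No(1)).
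\]
\end{defin}

\begin{lemma}\label{lem:run}
A team belongs to $\Sep$ iff it contains no run.
\end{lemma}

\begin{proof}
Suppose that $X=Y\cup Z$, with $Y\in\Ind\cap\No(3)$ and $Z\in\Ind\cap\No(1)$,
and that $X$ contains a run $s_0\to\dots\to s_N$. The states of $s_0$ and $s_N$
are odd and every step changes parity, so $N$ is even. Since $s_0\notin Z$, we
have $s_0\in Y$. Since $Y,Z\in\Ind$, it follows that $s_1\in Z$, $s_2\in Y$,
and so on. Hence $s_N\in Y$, which contradicts $Y\in\No(3)$.

Conversely, suppose that $X$ contains no run. Let $G$ be the set of those
$s\in X$ from which the machine reaches a halting configuration, in zero or
more steps, without leaving $X$. Then $G$ contains every halting configuration
of $X$ and no initial one. If $s,s'\in X$ and $s\to s'$, then $s\in G$ iff
$s'\in G$, because the machine is deterministic and $s$ is not halting. Put
\[
Y=\{s\in G\mid s\text{ has an even state}\}\cup
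\{s\in X\setminus G\mid s\text{ has an odd state}\}
\]
and $Z=X\setminus Y$. A step within $X$ preserves membership and non-membership
in $G$ and changes parity, so it has one end in $Y$ and the other in $Z$. Thus
$Y,Z\in\Ind$. The halting configurations of $X$ are in $Z$ and the initial ones
are in $Y$. Hence $X\in\Sep$.
\end{proof}

\subsection{Primes as points}

Fix any distinct primes $\ell_1,\dots,\ell_k$ greater than $2\max Q$. They are
at least $7$, and Lemma~\ref{lem:compare} applies at each of them to any two
distinct states.

\begin{defin}
For $q\in Q$ let
\[
\Pt(q)=\Prime\cap[1]_5\cap C^k(q).
\]
The elements of these pairwise disjoint definable sets are called
\emph{points}. The configuration of $\pi\in\Pt(q)$ is
$s(\pi)=(q,\lambda^k(\pi))$. The \emph{team of} an integer $n\ne0$ is
\[
T(n)=\{s(\pi)\mid\pi\text{ is a point dividing }n\}.
\]
For a team property $\mathcal A$ we put
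$\mathcal A^*=\{n\ne0\mid T(n)\in\mathcal A\}$.
\end{defin}

The negative of a point is not a point, by the condition modulo $5$. Hence
distinct points are coprime, and $T(\pi)=\{s(\pi)\}$ for every point $\pi$.
Every configuration $(q,\bar a)$ is the configuration of some point. Indeed, the
congruences
\[
\pi\equiv1\pmod5,\qquad
\pi\equiv1+q\ell_i^{a_i+2}\pmod{\ell_i^{a_i+4}}\quad(i\le k)
\]
describe a residue class coprime to its modulus, and (D) provides a prime in
that class.

The following lemma is our counterpart of the transfer argument in
\cite[Section~6.3]{ELO23}.

\begin{lemma}\label{lem:transfer}
If $\mathcal A$ and $\mathcal B$ are downward-closed team properties, then
\[
(\mathcal A\cap\mathcal B)^*=\mathcal A^*\cap\mathcal B^*
\quad\text{and}\quad
(\mathcal A\ilor\mathcal B)^*=\mathcal A^*\times\mathcal B^*.
\]
\end{lemma}

\begin{proof}
The first equality is immediate. Since points are prime elements of $\Z$, we
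have $T(xy)=T(x)\cup T(y)$, which gives the inclusion from right to left in the
second. For the other inclusion let $T(n)=Y\cup Z$ with $Y\in\mathcal A$ and
$Z\in\mathcal B$. For each point $\pi\mid n$ with $s(\pi)\in Y$ take the highest
power of $\pi$ that divides $n$, and let $x$ be the product of these powers.
Then $x\mid n$, $T(x)\subseteq Y$, and
$T(n/x)\subseteq T(n)\setminus Y\subseteq Z$. By downward closure
$x\in\mathcal A^*$ and $n/x\in\mathcal B^*$.
\end{proof}

\begin{lemma}\label{lem:sep}
The set $\Sep^*$ is definable.
\end{lemma}

\begin{proof}
The properties $\No(q)$ and $\Ind$ are downward-closed, and
$\No(q)^*=\slnot\Pt(q)$. By Lemma~\ref{lem:transfer} it is enough to define
$\Ind^*$. Let
\[
\Step=\{\pi\rho\mid\pi,\rho\text{ are points and }s(\pi)\to s(\rho)\}.
\]
If $s(\pi)\to s(\rho)$ then $\pi\neq\rho$, so $\pi\rho$ divides $n$ iff both
$\pi$ and $\rho$ do. Thus $\Ind^*=\slnot\Step$, and it remains to define
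$\Step$.

For distinct states $q,q'$ and $i\le k$ put
\begin{align*}
\Same(q,q')&=C^k(q+q'),\\
\Next_i(q,q')&=C_{\ell_i}(q+\ell_iq')\cap\bigcap_{j\ne i}C_{\ell_j}(q+q').
\end{align*}
Let $\pi\in\Pt(q)$ and $\rho\in\Pt(q')$. By Lemma~\ref{lem:compare},
$\pi\rho\in\Same(q,q')$ iff $\lambda^k(\rho)=\lambda^k(\pi)$, and
$\pi\rho\in\Next_i(q,q')$ iff $\lambda^k(\rho)$ results from $\lambda^k(\pi)$
by adding one to coordinate $i$. Moreover, counter $i$ of $s(\pi)$ is zero iff
$\pi\notin[1]_{\ell_i^3}$. Hence $\Step$ is the union of the following sets.
\begin{itemize}
\item For each state $q$ with instruction $\mathtt{inc}(i,q')$, the set
\[
(\Pt(q)\times\Pt(q'))\cap\Next_i(q,q').
\]
\item For each state $q$ with instruction $\mathtt{dec}(i,q',q'')$, the two sets
\begin{gather*}
\bigl((\Pt(q)\setminus[1]_{\ell_i^3})\times\Pt(q')\bigr)\cap\Same(q,q'),\\
(\Pt(q)\times\Pt(q''))\cap\Next_i(q'',q).
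\end{gather*}
\end{itemize}
There are finitely many of these sets, and each is definable.
\end{proof}

We can now read the accepted inputs off a definable set.

\begin{prop}\label{prop:represent}
There is a definable set $W\subseteq C^k(3)$ such that $\lambda^k[W]$ is the
set of tuples accepted by the machine.
\end{prop}

\begin{proof}
Let
\[
W=\Bigl(\bigl(\Pt(1)\times(C^k(2)\cap\slnot\Pt(1))\bigr)\cap C^k(3)\Bigr)
\setminus\Sep^*.
\]
Suppose that $n\in W$, and write $n=\pi m$ with $\pi\in\Pt(1)$ and
$m\in C^k(2)\cap\slnot\Pt(1)$. Lemma~\ref{lem:compare}(1), with $d=1$ and
$e=2$, gives $\lambda^k(n)=\lambda^k(\pi)$. Since $n\ne0$ and $n\notin\Sep^*$,
the team $T(n)=\{s(\pi)\}\cup T(m)$ contains a run by Lemma~\ref{lem:run}.
There is no initial configuration in $T(m)$, so this run starts with
$s(\pi)=(1,\lambda^k(n))$. Thus $\lambda^k(n)$ is accepted.

Conversely, let $s_0\to\dots\to s_N$ be a run with $s_0=(1,\bar a)$. Choose
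points $\pi_j$ with $s(\pi_j)=s_j$, and put $m_0=\pi_1\cdots\pi_N$. The number
$m_0$ is coprime to every $\ell_i$. By the Chinese remainder theorem and (D)
there is a prime $\sigma$ such that
\[
\sigma\equiv2\pmod5,\qquad
m_0\sigma\equiv1+2\ell_i^{a_i+2}\pmod{\ell_i^{a_i+4}}\quad(i\le k).
\]
Let $m=m_0\sigma$. By \eqref{eq:tag}, $m\in C^k(2)$ and
$\lambda^k(m)=\bar a$. Neither $\sigma$ nor $-\sigma$ is a point, so
$T(m)=\{s_1,\dots,s_N\}$. As no instruction leads to the state $1$, we get
$m\in\slnot\Pt(1)$. By Lemma~\ref{lem:compare}(1) the number $n=\pi_0m$ lies in
$C^k(3)$ and has $\lambda^k(n)=\bar a$. Its team contains a run, so
$n\notin\Sep^*$. Hence $n\in W$.
\end{proof}

\section{Definable sets}\label{sec:sets}

In this section we prove the case $m=0$ of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:sets}
A set of integers is definable iff it is arithmetical.
\end{thm}

We proceed in three stages, treating first sets of powers of a large prime,
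then sequences that tend $\ell$-adically to zero, and finally arbitrary sets.

\subsection{Quantifying over levels}

The set $W$ of Proposition~\ref{prop:represent} contains only some of the
integers with a given tuple of levels. Its complement therefore says nothing
useful about the complement of the accepted relation. Internal addition lets us
pass from some such integers to all of them.

\begin{defin}
Fix distinct primes $\ell_1,\dots,\ell_k\ge7$, and let $1\le j\le k$. For
$R\subseteq\N^j$ and $d\in\{1,2,3\}$ put
\[
R^{(d)}=\{n\in C^j(d)\mid\lambda^j(n)\in R\}.
\]
We say that $R$ is \emph{represented} if $R^{(1)}$, $R^{(2)}$ and $R^{(3)}$ are
definable.
\end{defin}

\begin{lemma}\label{lem:saturate}
If $d\in\{1,2,3\}$ and $A\subseteq C^j(d)$ is definable, then $\lambda^j[A]$ is
represented.
\end{lemma}

\begin{proof}
Let $R=\lambda^j[A]$ and $e\in\{1,2,3\}\setminus\{d\}$. We show that
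\begin{equation}\label{eq:saturate}
R^{(e)}=\bigl(A+C^j(e-d)+\{-1\}\bigr)\cap C^j(e).
\end{equation}
If $n\in R^{(e)}$, choose $x\in A$ with $\lambda^j(x)=\lambda^j(n)$. By
\eqref{eq:tag} the number $y=n-x+1$ belongs to $C^j(e-d)$, and $n=x+y-1$.

Conversely, suppose that $n\in C^j(e)$ and $n-1=(x-1)+(y-1)$, where $x\in A$ and
$y\in C^j(e-d)$. Let $\ell$ be one of $\ell_1,\dots,\ell_j$. If
$\lambda_\ell(x)\ne\lambda_\ell(y)$, then $u_\ell(n-1)$ is congruent modulo
$\ell$ to $d$ or to $e-d$. This is impossible, since neither is congruent to
$e$. So the two levels are equal. As
$u_\ell(x-1)+u_\ell(y-1)\equiv e\not\equiv0\pmod\ell$, they also equal
$\lambda_\ell(n)$. Hence $\lambda^j(n)=\lambda^j(x)\in R$, which proves
\eqref{eq:saturate}.

Thus $R^{(e)}$ is definable for $e\ne d$. Since $\lambda^j[R^{(e)}]=R$, the same
argument applied to $R^{(e)}$ in place of $A$ shows that $R^{(d)}$ is definable.
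\end{proof}

\begin{prop}\label{prop:exponents}
Let $R\subseteq\N^{1+p}$ be arithmetical. There is a number $b$ such that for
every prime $g>b$ and every $\bar c\in\N^p$ the set
\[
\{g^{a+2}\mid(a,\bar c)\in R\}
\]
is definable.
\end{prop}

\begin{proof}
By the prenex normal form, $R$ is obtained from a decidable relation
$D\subseteq\N^r$ by repeatedly taking complements and projecting away the last
coordinate. Take a tidy machine for $D$ from Lemma~\ref{lem:tidy}, with $k$
counters and set of states $Q$, and let $b=2\max Q$. Given a prime $g>b$, put
$\ell_1=g$ and choose further distinct primes $\ell_2,\dots,\ell_k>b$.

The set $W$ of Proposition~\ref{prop:represent} satisfies $W\subseteq C^r(3)$
and $\lambda^r[W]=D$. So $D$ is represented, by Lemma~\ref{lem:saturate}. Now
let $S\subseteq\N^j$ be any represented relation.
\begin{itemize}
\item Its complement is represented, since
$(\N^j\setminus S)^{(d)}=C^j(d)\setminus S^{(d)}$.
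\item If $j\ge2$, its projection to the first $j-1$ coordinates is represented.
To see this, apply Lemma~\ref{lem:saturate} to $S^{(1)}\subseteq C^{j-1}(1)$.
\item If $j\ge2$ and $c\in\N$, the section $\{\bar a\mid(\bar a,c)\in S\}$ is
represented. Here we apply Lemma~\ref{lem:saturate} to the set
$S^{(1)}\cap[1+\ell_j^{c+2}]_{\ell_j^{c+4}}\subseteq C^{j-1}(1)$.
\end{itemize}
It follows that $R$ is represented, and then that
$S=\{a\mid(a,\bar c)\in R\}$ is. The required set is
$(S^{(1)}+\{-1\})\cap\Pow_g$.
\end{proof}

Note that $b$ does not depend on $\bar c$. We may therefore use the prime $g$
itself as one of the parameters, and we shall need to do so.

\subsection{Thin sets}

\begin{defin}
Let $\ell\ge7$ be a prime. A set $X\subseteq\Z\setminus\{0\}$ is
\emph{$\ell$-thin} if $v_\ell$ is injective on $X$ and
$u_\ell(x)\equiv1\pmod\ell$ for all $x\in X$.
\end{defin}

Only the lowest non-zero $\ell$-adic digit of each element is constrained. A
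definition of a thin set must nevertheless get all the other digits right.

\begin{prop}\label{prop:thin}
Every arithmetical $\ell$-thin set is definable.
\end{prop}

\begin{proof}
Let $X$ be such a set, put $K=X\cup\{0\}$, and write $v$ for $v_\ell$. Distinct
elements $x,x'\in K$ have distinct valuations, so
\begin{equation}\label{eq:thin}
v(x-x')=\min(v(x),v(x'))\quad\text{and}\quad
u_\ell(x-x')\equiv\pm1\pmod\ell.
\end{equation}
For $d\in\{2,3,4\}$ let
\begin{align*}
U_d&=\Pow_\ell\times[d]_\ell=\{z\ne0\mid u_\ell(z)\equiv d\pmod\ell\},\\
K_d&=\{y\in\Z\mid x-y\notin U_d\text{ for all }x\in K\}.
\end{align*}
The sets $U_d$ are definable, the sets $K_d$ are arithmetical, and $K_d+U_d$ is
disjoint from $K$. We show that these three sumsets cover $\lnot K$, and that
they do so with room to spare.

\begin{claim}
For every integer $n\notin K$ there are $d\in\{2,3,4\}$ and $m\in\N$ such that
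every integer $y\equiv n-d\ell^m\pmod{\ell^{m+1}}$ satisfies $y\in K_d$ and
$n-y\in U_d$.
\end{claim}

\begin{proof}[Proof of the claim]
The numbers $v(n-x)$ for $x\in K$ are finite. Since $n\ne0$, all but finitely
many $x\in K$ have $v(x)>v(n)$, and hence $v(n-x)=v(n)$. So these numbers have a
maximum $m$, attained at some $x_0\in K$. Let
\[
L=\{x\in K\mid x\equiv n\pmod{\ell^m}\}.
\]
The set $L$ meets at most two residue classes modulo $\ell^{m+1}$. This is clear
if $L=\{x_0\}$. Otherwise \eqref{eq:thin} shows that every $x\in L$ has
$v(x)\ge m$, so that $x$ is congruent to $0$ or to $\ell^m$ modulo
$\ell^{m+1}$. We can therefore choose $d\in\{2,3,4\}$ such that $n-d\ell^m$ is
not congruent modulo $\ell^{m+1}$ to any element of $L$.

Let $y\equiv n-d\ell^m\pmod{\ell^{m+1}}$. Clearly $n-y\in U_d$. To see that
$y\in K_d$, let $x\in K$.
\begin{itemize}
\item Assume $x\in L$. Then $v(x-y)=m$ by the choice of $d$. If $x-y\in U_d$,
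then $x\equiv y+d\ell^m\equiv n\pmod{\ell^{m+1}}$, which contradicts the
maximality of $m$.
\item Assume $x\notin L$. Then $v(x-x_0)<m$, whereas $v(x_0-y)\ge m$. By
\eqref{eq:thin},
\[
u_\ell(x-y)\equiv u_\ell(x-x_0)\equiv\pm1\pmod\ell.
\]
Since $\ell\ge7$ we have $d\not\equiv\pm1\pmod\ell$, so $x-y\notin U_d$.
\end{itemize}
This proves the claim.
\end{proof}

By the claim, it is enough to define an $\ell$-adically dense part of each
$K_d$. Apply Proposition~\ref{prop:exponents} to the arithmetical relation
\[
R=\{(a,h,c,d)\in\N^4\mid d\in\{2,3,4\}\text{ and }h^{a+2}+c\in K_d\}
\]
to obtain a bound $b$. By (D) there is a prime $g>b$ with
$g\equiv1+\ell\pmod{\ell^2}$. By (G), the set
\[
\Gamma=\{g^{a+2}+c\mid a\in\N,\ 0\le c<\ell\}
\]
meets every residue class modulo every power of $\ell$. The sets
\[
\Gamma\cap K_d=\bigcup_{0\le c<\ell}
\bigl(\{g^{a+2}\mid(a,g,c,d)\in R\}+\{c\}\bigr)
\]
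are definable by the choice of $b$. In the claim we may take $y\in\Gamma$, and
so
\[
\lnot K=\bigcup_{d\in\{2,3,4\}}\bigl((\Gamma\cap K_d)+U_d\bigr).
\]
Hence $K$ is definable, and so is $X=K\setminus\{0\}$.
\end{proof}

\subsection{Arbitrary arithmetical sets}\label{sub:arbitrary}

We now write every integer as a difference of elements of thin sets. The
construction is set up for pairs of integers, since we use it again in
Section~\ref{sec:complete}.

Fix a computable enumeration $(\alpha_n,\beta_n)_{n\in\N}$ of $\Z^2$, and let
$b_h=\max\{|\alpha_n|,|\beta_n|:n\le h\}$. Put $w_{-1}=0$. For $h\in\N$ and
$n=\lfloor h/3\rfloor$, let $w_h$ be the least integer greater than
$10(w_{h-1}+b_h)$ such that
\begin{align*}
w_h&\equiv7^h\pmod{7^{h+1}},\\
w_h-\alpha_n&\equiv11^h\pmod{11^{h+1}},\\
w_h-\beta_n&\equiv13^h\pmod{13^{h+1}}.
\end{align*}
It exists by the Chinese remainder theorem, and the sequence $(w_h)$ is
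computable and strictly increasing.

\begin{defin}
For $i\in\{0,1,2\}$ and $n\in\N$ let
\[
x_{i,n}=w_{3n+i},\qquad y_{i,n}=x_{i,n}-\alpha_n,\qquad
z_{i,n}=x_{i,n}-\beta_n.
\]
For $E\subseteq\Z^2$ let
\[
X_i^E=\{x_{i,n}\mid(\alpha_n,\beta_n)\in E\},\quad
Y_i=\{y_{i,n}\mid n\in\N\},\quad Z_i=\{z_{i,n}\mid n\in\N\}.
\]
The set of \emph{mixed differences} is
\[
J_i=\{x_{i,n}-y_{i,j}\mid n\ne j\}\cup\{x_{i,n}-z_{i,j}\mid n\ne j\}.
\]
\end{defin}

\begin{lemma}\label{lem:systems}
If $E$ is arithmetical, then $X_i^E$, $Y_i$ and $Z_i$ are definable. The sets
$J_0$, $J_1$, $J_2$ are arithmetical and pairwise disjoint.
\end{lemma}

\begin{proof}
All these sets are arithmetical. By the three congruences, $X_i^E$ is $7$-thin,
$Y_i$ is $11$-thin and $Z_i$ is $13$-thin. So they are definable by
Proposition~\ref{prop:thin}.

An element of $J_i$ has the form $t=w_{3n+i}-w_{3j+i}+\gamma$, where $n\ne j$
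and $\gamma\in\{\alpha_j,\beta_j\}$. For $h=3\max(n,j)+i$ we have
\[
\bigl||t|-w_h\bigr|\le w_{h-1}+b_h<w_h/10.
\]
The intervals $(\frac9{10}w_h,\frac{11}{10}w_h)$ are pairwise disjoint, because
$w_{h+1}>10w_h>0$. Hence $t$ determines $h$, and therefore also $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
One direction is Proposition~\ref{prop:easy}. For the other, let $S\subseteq\Z$
be arithmetical and let $E=\{(\alpha,\beta)\in\Z^2\mid\beta\in S\}$. Since
$x_{i,n}-z_{i,n}=\beta_n$, we have
\[
S\subseteq X_i^E-Z_i\subseteq S\cup J_i.
\]
As $J_0$ and $J_1$ are disjoint, it follows that
\[
S=(X_0^E-Z_0)\cap(X_1^E-Z_1).
\]
This set is definable by Lemma~\ref{lem:systems}.
\end{proof}

\section{Expressive completeness}\label{sec:complete}

\subsection{Definable operations}

We now allow variables, whose values are arbitrary subsets of $\Z$. For
$E\subseteq\Z^2$ and $A\subseteq\Z$ write
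\[
E[A]=\{\beta\mid(\alpha,\beta)\in E\text{ for some }\alpha\in A\}.
\]
Call an operation \emph{additively definable} if it is defined by a formula in
which no variable occurs in the scope of $\times$. Such operations are closed
under composition.

\begin{lemma}\label{lem:image}
If $E\subseteq\Z^2$ is arithmetical, then the operation $A\mapsto E[A]$ is
additively definable.
\end{lemma}

\begin{proof}
We use the sets of Section~\ref{sub:arbitrary}. The sets $J_i$ are definable by
Theorem~\ref{thm:sets}. Hence the operations
\[
G_i(A)=\bigl((A\setminus J_i)+Y_i\bigr)\cap X_i^E,\qquad
F_i(A)=\bigl(G_i(A)-Z_i\bigr)\setminus J_i
\]
are additively definable. If $x_{i,n}=\alpha+y_{i,j}$ with $\alpha\notin J_i$,
then $j=n$ and $\alpha=\alpha_n$. Thus
\[
G_i(A)=\{x_{i,n}\mid(\alpha_n,\beta_n)\in E,\ \alpha_n\in A\setminus J_i\}.
\]
Similarly, if $x_{i,n}-z_{i,j}\notin J_i$, then $j=n$ and the difference is
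$\beta_n$. Therefore
\[
F_i(A)=E[A\setminus J_i]\setminus J_i.
\]
Since the three sets $J_i$ are pairwise disjoint, for any two integers
$\alpha,\beta$ there is an $i$ such that $J_i$ contains neither. Consequently
$E[A]=F_0(A)\cup F_1(A)\cup F_2(A)$ for every $A\subseteq\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:easy}, it remains to show that every arithmetical
operation $F$ is additively definable. Let $\theta(x_1)$ be a first-order
definition of $F$ that uses only $\lnot$, $\land$, $\exists$ and the variables
$x_1,\dots,x_r$. Fix a computable bijection $\bar n\mapsto\langle\bar n\rangle$
from $\Z^r$ to $\Z$. For each subformula $\eta$ of $\theta$ let
\[
F_\eta(\bar A)=\{\langle\bar n\rangle\mid(\Z,\bar A)\vDash\eta(\bar n)\}.
\]
We show by induction on $\eta$ that $F_\eta$ is additively definable.
\begin{itemize}
\item Assume $\eta$ is an equation between ring terms. Then $F_\eta$ is constant
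and its value is arithmetical, so Theorem~\ref{thm:sets} applies.
\item Assume $\eta$ is $P_j(\tau)$ for a ring term $\tau$. Then
$F_\eta(\bar A)=E[A_j]$, where
$E=\{(\tau(\bar n),\langle\bar n\rangle)\mid\bar n\in\Z^r\}$, and
Lemma~\ref{lem:image} applies.
\item Assume $\eta$ is $\lnot\zeta$ or $\zeta\land\xi$. Then $F_\eta$ is
$\lnot F_\zeta$ or $F_\zeta\cap F_\xi$, respectively.
\item Assume $\eta$ is $\exists x_i\,\zeta$. Then
$F_\eta(\bar A)=E[F_\zeta(\bar A)]$, where $E$ relates $\langle\bar n\rangle$ to
$\langle\bar n'\rangle$ iff $n_j=n'_j$ for all $j\ne i$. Again
Lemma~\ref{lem:image} applies.
\end{itemize}
Finally, $F(\bar A)=E[F_\theta(\bar A)]$ for
$E=\{(\langle\bar n\rangle,n_1)\mid\bar n\in\Z^r\}$.

The construction is effective. It only manipulates first-order definitions,
machines and formulas, and searches for primes in given residue classes. At no
point does it need the truth value of an arithmetical sentence.
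\end{proof}

\subsection{The membership problem}

\begin{cor}\label{cor:membership}
The membership problem for $\{\cup,\cap,\lnot,+,\times\}$-circuits over sets of
integers is many-one equivalent to the first-order theory of $(\N,+,\cdot)$. The
same holds for closed formulas in place of circuits. In particular, these
problems are undecidable and belong to no level of the arithmetical hierarchy.
\end{cor}

\begin{proof}
The theories of $(\N,+,\cdot)$ and $(\Z,+,\cdot)$ are many-one equivalent.
Proposition~\ref{prop:easy} reduces membership to the latter. Conversely, a
sentence $\theta$ of ring theory, read as a formula in $x$, defines $\Z$ if it
is true and $\emptyset$ if it is false. By Theorem~\ref{thm:main} we can compute
a closed formula that defines the same set, and $\theta$ is true iff this set
contains $0$. The last statement follows from Tarski's theorem that
arithmetical truth is not arithmetical.
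\end{proof}

\subsection{Comparing to the natural numbers}\label{sub:naturals}

Pratt-Hartmann and D\"untsch showed that pointwise subtraction is not definable
in the power algebra of $\N$, see \cite{PD09,DP09}. Our theorem shows that this
one operation accounts for the whole difference in expressive power between
circuits over $\N$ and first-order arithmetic. For $A,B\subseteq\N$ let
$A\ominus B=(A-B)\cap\N$.

\begin{cor}\label{cor:naturals}
An operation $(\P\N)^m\to\P\N$ is given by a term built from singletons, the
Boolean operations of $\P\N$, and $+$, $\times$, $\ominus$ iff it is first-order
definable in $(\N,+,\cdot)$ with $m$ unary predicates.
\end{cor}

\begin{proof}
Terms are translated into first-order formulas as in
Proposition~\ref{prop:easy}. For the converse, describe $A\subseteq\Z$ by the
two sets $A^+=A\cap\N$ and $A^-=\{n\in\N\mid-n\in A\}$. The Boolean operations
act on each component separately, and
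\begin{align*}
(A+B)^\pm&=(A^\pm+B^\pm)\cup(A^\pm\ominus B^\mp)\cup(B^\pm\ominus A^\mp),\\
(A\times B)^\pm&=(A^+\times B^\pm)\cup(A^-\times B^\mp).
\end{align*}
For $A\subseteq\N$ we have $A^+=A$ and $A^-=A\cap\{0\}$. By induction on
formulas, both components of a definable operation on $\P\Z$ are therefore
given by terms over $\P\N$ when the arguments are subsets of $\N$. Every
first-order definable operation on $\P\N$ is the restriction of an arithmetical
operation on $\P\Z$, so Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Conclusion}

We have shown that the external and internal connectives of $\P\Z$ have exactly
the expressive power of first-order arithmetic with unary predicates. This
identifies the sets computed by circuits over the integers and the degree of
their membership problem. Team semantics enters the proof at one place, where a
single splitting disjunction tests computations of unbounded length. The later
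stages use sums and complements to carry that information from levels to
arbitrary integers.

The formulas that we construct are large, and we have made no attempt to
economise. It would be interesting to know how many nested complements are
needed to define $\N$, or the set of squares, or some undecidable set.

The proof depends on the arithmetic of $\Z$ through unique factorisation, primes
in residue classes, and the independence of the valuations at different primes.
One may ask for which other rings the power algebra is expressively complete.
Rings of algebraic integers and polynomial rings over finite fields are natural
candidates.

Finally, Corollary~\ref{cor:naturals} does not describe the sets that circuits
over $\N$ compute without subtraction. The arguments of Section~\ref{sec:sets}
write a number as a sum of much larger numbers of opposite signs, and so a
description of those sets will need a different method.

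\end{document}
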